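\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\td}{\mathtt{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[Prescribed scalar and mean curvature: a direct proof]{Prescribing negative scalar curvature and boundary mean curvature: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the min-max theorem of Cruz-Bl\'azquez, Malchiodi and Ruiz on conformal metrics with prescribed negative scalar curvature and sign-changing boundary mean curvature in dimension three. The original proof passes through approximate problems and a pointwise study of their blow-up. We work with the critical functional itself. Completing a square in the energy and using one nonlinear test function, we obtain a bounded Palais--Smale sequence. An explicit path shows that its level is too low for a bubble to form.
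\end{abstract}

\maketitle

\section{Introduction}

Kazdan and Warner \cite{KW} asked which functions are scalar curvatures of metrics in a given conformal class. On a manifold with boundary one can try to prescribe the mean curvature of the boundary as well.

Let $(M,g)$ be a compact connected Riemannian three-manifold with boundary. We assume throughout that $g$ is scalar-flat and that $\de M$ is minimal. Given smooth functions $K$ on $M$ and $H$ on $\de M$, the metric $u^4g$ has scalar curvature $K$ and boundary mean curvature $H$ exactly when $u>0$ solves
\begin{equation}\label{P}
\begin{cases}
-8\Delta u=Ku^5&\text{in }M,\\
2\,\de u/\de\eta=Hu^3&\text{on }\de M,
\end{cases}
\end{equation}
where $\eta$ is the outer unit normal.

The regularity theory for such problems is due to Cherrier \cite{Ch}. Constant curvatures were studied by Escobar \cite{E} and by Han and Li \cite{HL}, among others, and variable curvatures with $K>0$ on the half-sphere in \cite{DMO}. The case $K<0$, with no sign condition on $H$, was treated on surfaces in \cite{LMR} and in higher dimensions by Cruz-Bl\'azquez, Malchiodi and Ruiz \cite{CMR}. Later work with $K<0$ includes a priori estimates for constant curvatures \cite{AW} and existence results on the disk \cite{LRR}, both based on blow-up analysis.

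Assume $K<0$, and set
\[
k=\sqrt{|K|/6}\quad\text{on }M,\qquad \D=H/k\quad\text{on }\de M.
\]
Weak solutions of \eqref{P} are the critical points of
\[
I(u)=\int_M\big(4|\nabla u|^2+k^2u^6\big)-\int_{\de M}Hu^4,\qquad u\in H^1(M).
\]
When $\D<1$ everywhere, $I$ is coercive. The main existence theorem of \cite{CMR} deals with the remaining generic situation, in which $I$ is unbounded below. Our purpose is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.3]{CMR}}]\label{main}
Suppose that $K<0$ and that
\begin{enumerate}
\item $\int_{\de M}H<0$;
\item $\D>1$ at some point of $\de M$;
\item $1$ is a regular value of $\D$.
\end{enumerate}
Then \eqref{P} has a smooth positive solution.
\end{theorem}

There are two difficulties. Palais--Smale sequences may be unbounded, and bounded ones may concentrate. In \cite{CMR} the exponents are lowered, Struwe's monotonicity trick gives solutions of the perturbed problems, and these are shown to converge by a compactness theorem \cite[Theorem 1.4]{CMR}. That theorem requires the theory of isolated simple blow-up points and an analysis of blow-up with infinite volume. We neither use nor reprove it. Our argument involves no perturbed problem and no pointwise estimate of approximate solutions.

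The new ingredient is an inequality of Ambrosetti--Rabinowitz type. If $\phi$ is the distance to $\de M$ in the metric $k^2g$, cut off in the interior, then
\begin{equation}\label{intro}
I(u)-\tfrac14 I'(u)\big[u(1-\phi u^2)_+\big]\ \ge\ \tfrac12\int_M\big|2\nabla u+u^3\nabla\phi\big|^2-C\int_Mu^4 .
\end{equation}
The identity behind \eqref{intro} is used twice. Together with one variation tangent to the boundary, it bounds a suitable Palais--Smale sequence. It also writes the mountain-pass level as the limit of integrals of nonnegative densities, so the level is at least the energy of any bubble that forms. A test function estimate shows that the level is strictly smaller than that energy.

The other ideas are borrowed. Hypothesis (3) is exploited through tangential variations, as in \cite{LMR,CMR}. To apply them to a Palais--Smale sequence we add a real variable to the functional, following Jeanjean \cite{J}. The comparison with the energy of a bubble is the method of Aubin \cite{A} and Brezis--Nirenberg \cite{BN}, used for $K>0$ in \cite{HL}, and we extract the bubble in the manner of Lions \cite{L} and Struwe \cite{S}. The use of constants to lower the energy of a bubble on a scalar-flat manifold goes back to Escobar and Schoen \cite{ES}. Apart from standard Sobolev theory and the maximum principle, we quote three results: Cherrier's regularity theorem, the classification of solutions in a half-space \cite{CFS}, and the mountain-pass principle.

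Section \ref{s:prel} contains the limit problem and the identities for $I$. In Section \ref{s:var} we construct the bounded Palais--Smale sequence, and in Section \ref{s:end} we show that its weak limit is not zero. The test function estimate is in the Appendix.

\medskip
\begin{center}\textbf{Notation}\end{center}

We write $\|\cdot\|$ for the norm of $H^1(M)$, $u^-$ for the negative part of $u$, and $\R^3_+=\{y_3>0\}$. A superscript $T$ marks differential operators on $\de M$. The letters $C$ and $c_0$ denote positive constants that may change from line to line. An \emph{adapted chart} at $p\in\de M$ is a chart centered at $p$ in which $M=\{x_3\ge0\}$ and $g_{ab}(0)=\delta_{ab}$.

\section{Preliminaries}\label{s:prel}

\subsection{The limit problem and its solutions}

Fix $p\in\de M$ and let $k_0=k(p)$, $H_0=H(p)$. Freezing the coefficients at $p$ leads to
\begin{equation}\label{lim}
8\Delta v=6k_0^2v^5\quad\text{in }\R^3_+,\qquad -2\,\de_3v=H_0v^3\quad\text{on }\de\R^3_+ .
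\end{equation}
The associated energy is
\[
J(v)=\int_{\R^3_+}\big(4|\nabla v|^2+k_0^2v^6\big)-H_0\int_{\de\R^3_+}v^4,
\]
defined for $v\in L^6$ with $\nabla v\in L^2$. It is invariant under the transformations
\begin{equation}\label{inv}
v\mapsto\lambda^{-1/2}v\big((\,\cdot-y_0)/\lambda\big),\qquad \lambda>0,\quad y_0\in\de\R^3_+ .
\end{equation}

Weak $H^1$ solutions of \eqref{P} are smooth up to the boundary \cite{Ch}. The argument is local and applies to \eqref{lim} as well. In both problems, a nonnegative solution is either zero or positive up to the boundary, by the strong maximum principle and Hopf's lemma.

If $H_0>k_0$, define
\[
U_t(y)=\Big(\tfrac12|y|^2+H_0y_3+t\Big)^{-1/2}\quad(t>0),\qquad t_*=\tfrac12\big(H_0^2-k_0^2\big).
\]
The function $w=U_t^{-2}$ satisfies $\Delta w=3$ and $|\nabla w|^2=2w+H_0^2-2t$. Therefore
\begin{equation}\label{Ut}
8\Delta U_t=6(H_0^2-2t)U_t^5\quad\text{in }\R^3_+,\qquad -2\,\de_3U_t=H_0U_t^3\quad\text{on }\de\R^3_+ .
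\end{equation}
In particular $U_{t_*}$ solves \eqref{lim}. We call it the \emph{bubble} at $p$, and we set
\[
E(p)=J(U_{t_*}).
\]

\begin{proposition}[Chipot, Fila and Shafrir \cite{CFS}]\label{class}
Let $v$ be a positive solution of \eqref{lim}. Then either $H_0=k_0$ and $v=(k_0y_3+t)^{-1/2}$ for some $t>0$, or $H_0>k_0$ and $v$ is obtained from $U_{t_*}$ by a transformation \eqref{inv}.
\end{proposition}

\subsection{Completing the square}

Let $\td$ be the distance to $\de M$ in the metric $k^2g$. For small $a>0$, it is smooth on the collar $\{\td<3a\}\cong\de M\times[0,3a)$, and $|\nabla\td|=k$ there. Take a smooth function $\chi$ with $0\le\chi'\le1$, such that $\chi(t)=t$ for $t\le a$ and $\chi$ is constant for $t\ge2a$. Define
\[
\phi=\chi(\td),\qquad m=k^2-|\nabla\phi|^2,\qquad f=H-k=k(\D-1).
\]
Then $\phi\ge0$ and $m\ge0$ are smooth. On $\de M$ we have $\phi=0$ and $\de\phi/\de\eta=-k$. Moreover $m=0$ on $\{\td\le a\}$, and $\phi\ge a$ elsewhere. For $u\in H^1(M)$ let
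\[
Y_u=2\nabla u+u^3\nabla\phi,\qquad A(u)=\int_M\big(|Y_u|^2+mu^6\big).
\]
The cross term in $|Y_u|^2$ is $\nabla(u^4)\cdot\nabla\phi$. Integrating it by parts, as in the trace inequality \cite[Proposition 3.1]{CMR}, we get
\begin{equation}\label{sq}
I(u)=A(u)+\int_Mu^4\Delta\phi-\int_{\de M}fu^4 .
\end{equation}
Consequently
\begin{equation}\label{dsq}
\begin{split}
I'(u)[v]={}&2\int_MY_u\cdot\big(2\nabla v+3u^2v\nabla\phi\big)\\
&+\int_M\big(6mu^5v+4u^3v\Delta\phi\big)-4\int_{\de M}fu^3v .
\end{split}
\end{equation}

We now choose $v$ so that the first integrand is a multiple of $|Y_u|^2$. Set
\[
\psi_u=u(1-\phi u^2)_+,\qquad
W(z)=\begin{cases}\frac12(1+3z)&\text{if }0\le z<1,\\ 1&\text{if }z\ge1,\end{cases}
\]
and note that $\frac12\le W\le2$.

\begin{lemma}\label{key}
For every $u\in H^1(M)$ we have $\psi_u\in H^1(M)$, $\|\psi_u\|^2\le C\big(\|u\|^2+\int_Mu^6\big)$, and
\begin{equation}\label{AR}
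I(u)-\tfrac14I'(u)[\psi_u]=\int_M\Big(W(\phi u^2)|Y_u|^2+mu^6\Big)+O\Big(\int_Mu^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $z=\phi u^2\in W^{1,3/2}(M)$. By the product and chain rules, $\nabla\psi_u=0$ almost everywhere on $\{z\ge1\}$, and
\[
\nabla\psi_u=(1-3z)\nabla u-u^3\nabla\phi\quad\text{on }\{z<1\}.
\]
This gives the bound on $\|\psi_u\|$. It also gives
\[
2\nabla\psi_u+3u^2\psi_u\nabla\phi=(1-3z)\,Y_u\quad\text{on }\{z<1\}.
\]
The traces of $\psi_u$ and $u$ agree. This is clear for smooth $u$, and follows in general by approximation, using the bound just proved. So the boundary terms of \eqref{sq} and \eqref{dsq} cancel in the left-hand side of \eqref{AR}, which equals
\[
\int_M\Big(W(z)|Y_u|^2+mu^6\Big)-\frac32\int_Mmu^6(1-z)_++\int_Mu^4\min\{z,1\}\,\Delta\phi .
\]
Where $m(1-z)_+\ne0$ we have $u^2<1/a$. Hence the last two integrals are $O(\int_Mu^4)$.
\end{proof}

The same computation applies to $J$, with $\phi=k_0y_3$. In that case $m=0$ and $\Delta\phi=0$, so there is no error term. Thus every finite-energy solution $v$ of \eqref{lim} satisfies
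\begin{equation}\label{ARflat}
J(v)=\int_{\R^3_+}W(k_0y_3v^2)\,\big|2\nabla v+k_0v^3e_3\big|^2 .
\end{equation}

\subsection{Domain-variations}

Using the product structure of the collar and a cut-off function of $\td$, extend $\nabla^Tf$ to a vector field that is tangent to the level sets of $\td$ and supported in $\{\td<a\}$. Let $\Phi_s$ be its flow. It preserves $\de M$ and $\phi$, and it fixes every point where $m\ne0$. Define
\[
\tilde I(s,u)=I(u\circ\Phi_s),\qquad (s,u)\in\R\times H^1(M).
\]

\begin{lemma}\label{dom}
The functional $\tilde I$ is of class $C^1$, and
\[
\de_s\tilde I(0,u)=\int_{\de M}\dive^T(f\nabla^Tf)\,u^4+O\Big(A(u)+\int_Mu^4\Big).
\]
\end{lemma}

\begin{proof}
Since $\phi\circ\Phi_s=\phi$, replacing $u$ by $u\circ\Phi_s$ pulls back the one-form $2\,du+u^3d\phi$ by $\Phi_s$. Let $g_s=\Phi_{-s}^*g$. Changing variables in \eqref{sq} gives
\[
\begin{split}
\tilde I(s,u)={}&\int_M|2\,du+u^3d\phi|_{g_s}^2\,dv_{g_s}+\int_Mmu^6\,dv_g\\
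&+\int_Mu^4\,\Phi_{-s}^*(\Delta\phi\,dv_g)-\int_{\de M}u^4\,\Phi_{-s}^*(f\,d\sigma_g).
\end{split}
\]
Now $s$ appears only in smooth coefficients, so $\tilde I$ is $C^1$. At $s=0$, the $s$-derivatives of the first three terms are $O(\int_M|Y_u|^2)$, $0$ and $O(\int_Mu^4)$. The derivative of $\Phi_{-s}^*(f\,d\sigma_g)$ is $-\dive^T(f\nabla^Tf)\,d\sigma_g$.
\end{proof}

\section{The variational study of the energy functional}\label{s:var}

From now on the hypotheses of Theorem \ref{main} are in force.

\subsection{The mountain-pass level}

Let $\Gamma$ be the set of continuous paths $\gamma:[0,1]\to H^1(M)$ with $\gamma(0)=0$ and $I(\gamma(1))<0$, and let
\[
c=\inf_{\gamma\in\Gamma}\,\max_{[0,1]}I\circ\gamma .
\]
The first lemma is essentially \cite[Lemma 3.3]{CMR}, and we include its proof.

\begin{lemma}\label{pos}
We have $c>0$.
\end{lemma}

\begin{proof}
Write $u=\bar u+\tilde u$, where $\bar u$ is the mean of $u$ over $M$. For every $\theta>0$, Young's inequality gives $|u^4-\bar u^4|\le\theta\bar u^4+C_\theta\tilde u^4$. The trace and Poincar\'e inequalities give $\int_{\de M}\tilde u^4\le C\|\nabla u\|_{L^2}^4$. Taking $\theta$ small and using hypothesis (1), we obtain
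\[
I(u)\ge4\|\nabla u\|_{L^2}^2-C\|\nabla u\|_{L^2}^4+\frac12\Big|\int_{\de M}H\Big|\,\bar u^4 .
\]
So $I(u)\ge c_0\|u\|^4$ on a small closed ball about $0$. Every path in $\Gamma$ must cross the boundary of this ball.
\end{proof}

\begin{lemma}\label{path}
For every $p\in\de M$ with $\D(p)>1$ there is $\gamma\in\Gamma$ with $\max I\circ\gamma<E(p)$.
\end{lemma}

We prove this in the Appendix. By hypothesis (2) it implies that $c$ is finite.

\subsection{A bounded Palais--Smale sequence}

We use the mountain-pass principle in the following form \cite[Theorem 2.8]{W}. Let $F$ be a $C^1$ functional on a Hilbert space, with $F(0)=0$. Suppose that the min-max value $b$ of $F$ over paths from $0$ to $\{F<0\}$ is positive and finite, and let $\gamma_i$ be such paths with $\max F\circ\gamma_i\to b$. Then there are points $x_i$ with
\[
F(x_i)\to b,\qquad F'(x_i)\to0,\qquad \dist\big(x_i,\gamma_i([0,1])\big)\to0 .
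\]

\begin{proposition}\label{PS}
There is a bounded sequence $(u_i)$ in $H^1(M)$ such that
\[
I(u_i)\to c,\qquad I'(u_i)\to0,\qquad \|u_i^-\|_{L^6}\to0 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the sequence.} The min-max value of $\tilde I$ is also $c$. Indeed, $\gamma\in\Gamma$ gives the path $(0,\gamma)$ for $\tilde I$, a path $(s(t),w(t))$ for $\tilde I$ gives the path $w(t)\circ\Phi_{s(t)}$ in $\Gamma$, and in both cases the energies agree. Since $I(|u|)=I(u)$, we can choose nonnegative paths $\gamma_i\in\Gamma$ with $\max I\circ\gamma_i\to c$. The principle above, applied to $\tilde I$ and $(0,\gamma_i)$, yields $(s_i,w_i)$ with
\[
\tilde I(s_i,w_i)\to c,\qquad \tilde I'(s_i,w_i)\to0,\qquad s_i\to0,\qquad \|w_i^-\|_{L^6}\to0 .
\]
Set $u_i=w_i\circ\Phi_{s_i}$. For $|s|\le1$, composition with $\Phi_s$ is uniformly bounded on $H^1$ and on $L^6$. So $(u_i)$ has the three stated limits. Moreover $\tilde I(s,u_i)=\tilde I(s_i+s,w_i)$, and hence
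\begin{equation}\label{extra}
\de_s\tilde I(0,u_i)\to0 .
\end{equation}

\emph{Step 2: boundedness.} Suppose that, along a subsequence,
\[
\rho_i:=\int_M\big(|\nabla u_i|^2+u_i^6\big)\to\infty .
\]
By H\"older's inequality, $\|u_i\|^2=O(\rho_i)$ and $\int_Mu_i^4=O(\rho_i^{2/3})$. Lemma \ref{key} then gives
\[
A(u_i)=o(\rho_i).
\]
Extend $f$ smoothly to $M$ and take $v=fu_i$ in \eqref{dsq}. The $L^2$ norm of $2\nabla v+3u_i^2v\nabla\phi$ is $O(\rho_i^{1/2})$, so
\[
\int_{\de M}f^2u_i^4\le C\sqrt{A(u_i)\rho_i}+CA(u_i)+o(\rho_i)=o(\rho_i).
\]
Lemma \ref{dom} and \eqref{extra} give
\[
\int_{\de M}\dive^T(f\nabla^Tf)\,u_i^4=o(\rho_i).
\]
On $\{f=0\}$ we have $\dive^T(f\nabla^Tf)=k^2|\nabla^T\D|^2$, which is positive by hypothesis (3). By compactness, $\dive^T(f\nabla^Tf)+\Lambda f^2>0$ on all of $\de M$ for some large $\Lambda$. The last two displays therefore imply $\int_{\de M}u_i^4=o(\rho_i)$. But then $I(u_i)\ge c_0\rho_i-o(\rho_i)\to\infty$, a contradiction.
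\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{s:end}

Let $(u_i)$ be given by Proposition \ref{PS}. Along a subsequence, $u_i\weakto u$ in $H^1(M)$, and $u$ is a nonnegative weak solution of \eqref{P}. If $u\not\equiv0$, then $u$ is smooth and positive, and the theorem is proved. The next proposition shows that $u\equiv0$ would contradict Lemma \ref{path}.

\begin{proposition}\label{conc}
If $u_i\weakto0$, there is $p\in\de M$ with $\D(p)>1$ and $c\ge E(p)$.
\end{proposition}

\begin{proof}
By Rellich's theorem, $u_i\to0$ in $L^4(M)$. We pass to subsequences freely.

\emph{Step 1: a scale of concentration.} Since
\[
\int_{\de M}Hu_i^4\ge I(u_i)-\tfrac12I'(u_i)[u_i]\to c>0,
\]
the integrals $\int_{\de M}u_i^4$ stay away from zero. For $q\in\de M$ and $0<\lambda\le1$, set
\[
\zeta_{q,\lambda}=\Big(1-\frac{\dist(\cdot,q)}{\lambda}\Big)_+,\qquad
Q_i(\lambda)=\max_{q\in\de M}\int_{\de M}(\zeta_{q,\lambda}u_i)^4 .
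\]
Each $Q_i$ is continuous, $Q_i(0^+)=0$, and $\liminf_iQ_i(1)>0$. So, for a small fixed $\delta>0$ and large $i$, we can choose $\lambda_i$ with $Q_i(\lambda_i)=\delta$. Let $p_i$ attain the maximum, and write $\zeta_i=\zeta_{p_i,\lambda_i}$ and $B_i=B(p_i,\lambda_i)$.

The set $B_i\cap\de M$ is covered by a bounded number of balls of radius $\lambda_i/2$ centered on $\de M$. Hence $\int_{B_i\cap\de M}u_i^4\le C\delta$, with $C$ independent of $\delta$. By H\"older's inequality,
\[
\mu_i:=\lambda_i^{-2}\int_{B_i}u_i^2\le C\|u_i\|_{L^6}^2 ,
\]
so $\zeta_i^2u_i$ is bounded in $H^1(M)$. From $I'(u_i)[\zeta_i^2u_i]\to0$ we get
\[
\int_M|\nabla(\zeta_iu_i)|^2\le\int_M|\nabla\zeta_i|^2u_i^2+\frac12\int_{\de M}H\zeta_i^2u_i^4+o(1)\le\mu_i+C\delta+o(1).
\]
The trace inequality bounds the left-hand side below by $c_0\delta^{1/2}-o(1)$. Fixing $\delta$ small, we conclude that $\liminf_i\mu_i>0$. Since $u_i\to0$ in $L^2(M)$, this forces $\lambda_i\to0$.

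\emph{Step 2: the bubble.} Let $p_i\to p$. In an adapted chart at $p$, define
\[
v_i(y)=\lambda_i^{1/2}u_i(p_i+\lambda_iy).
\]
This rescaling preserves the $L^6$ norm and the $L^2$ norm of the gradient. So $v_i$ converges, weakly in $H^1$ of every half-ball and almost everywhere, to a function $v\ge0$ with $v\in L^6(\R^3_+)$ and $\nabla v\in L^2(\R^3_+)$. By Step 1 and Rellich's theorem, $v\not\equiv0$.

For $\xi\in C_c^\infty(\overline{\R^3_+})$, the functions $\lambda_i^{-1/2}\xi((\,\cdot-p_i)/\lambda_i)$ are bounded in $H^1(M)$. Testing $I'(u_i)$ on them shows that $v$ solves \eqref{lim}. The one-dimensional solutions in Proposition \ref{class} are not in $L^6$. Therefore $\D(p)>1$, and $v$ is obtained from $U_{t_*}$ by \eqref{inv}. In particular $J(v)=E(p)$ and $v^{-2}>H_0y_3$, so that
\begin{equation}\label{z}
k_0y_3v^2<1\quad\text{in }\R^3_+ .
\end{equation}

\emph{Step 3: its energy.} By Lemma \ref{key},
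\[
c\ge\limsup_{i\to\infty}\int_MW(\phi u_i^2)\,|Y_{u_i}|^2 .
\]
After rescaling, the integrand becomes $W(\phi_iv_i^2)\,|2\nabla v_i+v_i^3\nabla\phi_i|^2$, where $\phi_i(y)=\lambda_i^{-1}\phi(p_i+\lambda_iy)$. On compact sets, the rescaled metrics converge uniformly to the Euclidean one and $\phi_i\to k_0y_3$ in $C^1$. Hence
\[
2\nabla v_i+v_i^3\nabla\phi_i\weakto2\nabla v+k_0v^3e_3
\]
in $L^2$ of every half-ball. The function $W$ is bounded, and it is continuous on $[0,1)$. So by \eqref{z}, $W(\phi_iv_i^2)\to W(k_0y_3v^2)$ boundedly and almost everywhere. Weak lower semicontinuity on larger and larger half-balls, together with \eqref{ARflat}, gives
\[
c\ge\int_{\R^3_+}W(k_0y_3v^2)\,\big|2\nabla v+k_0v^3e_3\big|^2=J(v)=E(p).\qedhere
\]
\end{proof}

\section{Appendix: proof of Lemma \ref{path}}

\begin{proof}
Fix $p$ with $\D(p)>1$, so that $H_0>k_0$.

\emph{Step 1: a path in the half-space.} Since $\de_tU_t=-\frac12U_t^3$, equation \eqref{Ut} gives
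\[
\frac{d}{dt}J(U_t)=-\frac12\int_{\R^3_+}\big(-8\Delta U_t+6k_0^2U_t^5\big)U_t^3=6(t_*-t)\int_{\R^3_+}U_t^8 .
\]
Thus $J(U_t)$ has a strict global maximum at $t_*$, with value $E(p)$.

For small $t$ we have $U_t^{-2}\le Ct$ on the box $\{|y_1|,|y_2|<\sqrt t,\ 0<y_3<t\}$. Hence $\int U_t^8\ge c_0t^{-2}$, and $J(U_t)\to-\infty$ as $t\to0$. As $t\to\infty$, both $U_t$ and $|\nabla U_t|=\frac12|y+H_0e_3|\,U_t^3$ decrease to zero. By dominated convergence, $\|\nabla U_t\|_{L^2}\to0$ and $J(U_t)\to0$. In particular $E(p)>0$.

Choose $r>0$ such that $I(u)<E(p)$ whenever $\|u\|\le r$. Then fix $0<t_0<t_*<t_1$ with
\[
J(U_{t_0})<0,\qquad \|\nabla U_{t_1}\|_{L^2}<r .
\]

\emph{Step 2: truncation by a constant.} All estimates below are uniform in $t\in[t_0,t_1]$. For such $t$, the function $U_t$ is comparable to $(1+|y|)^{-1}$ on $\R^3_+$, and $|\nabla U_t|$ is comparable to $(1+|y|)^{-2}$. So for small $\e>0$ the set $\Omega_t=\{y\in\overline{\R^3_+}:U_t(y)>\e^3\}$ lies between two half-balls about the origin, with radii comparable to $\e^{-3}$. Let $\de_0\Omega_t=\Omega_t\cap\de\R^3_+$. In an adapted chart at $p$, define
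\[
\varphi_t(x)=\max\big\{\e^{-2}U_t(x/\e^4),\ \e\big\}.
\]
This equals $\e$ outside $\e^4\Omega_t\subset\{|x|<C\e\}$, and we extend it by $\e$ to all of $M$. The map $t\mapsto\varphi_t$ is continuous into $H^1(M)$.

The region where $\varphi_t=\e$ contributes $O(\e^4)$ to $I(\varphi_t)$. On $\e^4\Omega_t$ we replace $g$, $k$, $H$ by their values at $p$, which changes the coefficients by $O(|x|)$. In the variable $y=x/\e^4$, the resulting error is at most
\[
C\e^4\Big(\int_{\Omega_t}|y|\big(|\nabla U_t|^2+U_t^6\big)+\int_{\de_0\Omega_t}|y|\,U_t^4\Big)\le C\e^4|\log\e| .
\]
Therefore
\[
I(\varphi_t)\le J(U_t)-4\int_{\R^3_+\setminus\Omega_t}|\nabla U_t|^2+H_0\int_{\de\R^3_+\setminus\de_0\Omega_t}U_t^4+C\e^4|\log\e| .
\]
The first integral is at least $c_0\e^3$, and the second is at most $C\e^6$. So, for small $\e$,
\[
I(\varphi_t)<J(U_t)\le E(p)\qquad\text{for all }t\in[t_0,t_1].
\]
In particular $I(\varphi_{t_0})<0$. Also $\|\varphi_{t_1}\|\to\|\nabla U_{t_1}\|_{L^2}<r$ as $\e\to0$, so for small $\e$ we have $I<E(p)$ on the segment from $0$ to $\varphi_{t_1}$. The required path follows this segment, and then follows $\varphi_t$ as $t$ decreases from $t_1$ to $t_0$.
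\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} S. Almaraz and S. Wang, \emph{A priori estimates for negative constant scalar curvature conformal metrics with positive constant boundary mean curvature}, arXiv:2502.07824.

\bibitem{A} T. Aubin, \emph{\'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire}, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{BN} H. Brezis and L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{Ch} P. Cherrier, \emph{Probl\`emes de Neumann non lin\'eaires sur les vari\'et\'es riemanniennes}, J. Funct. Anal. 57 (1984), 154--206.

\bibitem{CFS} M. Chipot, M. Fila and I. Shafrir, \emph{On the solutions to some elliptic equations with nonlinear Neumann boundary conditions}, Adv. Differential Equations 1 (1996), 91--110.

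\bibitem{CMR} S. Cruz-Bl\'azquez, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed scalar and mean curvature}, J. Reine Angew. Math. 789 (2022), 211--251. Statement numbers refer to arXiv:2105.04185.

\bibitem{DMO} Z. Djadli, A. Malchiodi and M. Ould Ahmedou, \emph{Prescribing scalar and boundary mean curvature on the three dimensional half sphere}, J. Geom. Anal. 13 (2003), 255--289.

\bibitem{E} J. F. Escobar, \emph{The Yamabe problem on manifolds with boundary}, J. Differential Geom. 35 (1992), 21--84.

\bibitem{ES} J. F. Escobar and R. M. Schoen, \emph{Conformal metrics with prescribed scalar curvature}, Invent. Math. 86 (1986), 243--254.

\bibitem{HL} Z.-C. Han and Y. Y. Li, \emph{The existence of conformal metrics with constant scalar curvature and constant boundary mean curvature}, Comm. Anal. Geom. 8 (2000), 809--869.

\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. 28 (1997), 1633--1659.

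\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 2}, Rev. Mat. Iberoamericana 1 (1985), no. 2, 45--121.

\bibitem{LMR} R. L\'opez-Soriano, A. Malchiodi and D. Ruiz, \emph{Conformal metrics with prescribed Gaussian and geodesic curvatures}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022), 1289--1328.

\bibitem{LRR} R. L\'opez-Soriano, F. J. Reyes-S\'anchez and D. Ruiz, \emph{Conformal metrics on the disk with prescribed negative Gaussian curvature and boundary geodesic curvature}, arXiv:2602.15471.

\bibitem{S} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

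\end{thebibliography}

\end{document}
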